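# Exact stiffness exponents of the one-dimensional Ising spin glass with power-law interactions for σ ≥ 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature stiffness exponent of the Ising spin glass on a ring whose Gaussian couplings decay as $r^{-\sigma}$. For every $\sigma\ge1$ we prove that $\theta=\max(1-\sigma,-1)$, as predicted by scaling arguments. For $1<\sigma<2$ the domain-wall energy and the energy of the cheapest system-size droplet are both bounded above and below by constant multiples of $L^{1-\sigma}$. In this range the two excitations therefore have the same exponent.

## I. Introduction

In the droplet theory of spin glasses [1,2], one exponent controls both the energy $L^\theta$ of a domain wall imposed by the boundary conditions and the energy $L^{\theta'}$ of a spontaneous excitation of size $L$. With replica symmetry breaking, $\theta'$ vanishes and the two can differ.

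The power-law chain [3] is a standard test of these alternatives. Bray, Moore and Young [1] and Fisher and Huse [2] predicted $\theta=1-\sigma$ until this reaches the nearest-neighbor value $-1$ at $\sigma=2$. Katzgraber and Young [4] measured $\theta$ over a wide range of $\sigma$ and found approximate agreement. For example, they obtained $-0.239(7)$, $-0.647(12)$ and $-0.788(12)$ at $\sigma=1.25$, $1.75$ and $2$. At $\sigma=3/4$ they found $\theta'\simeq0<\theta$. Later numerical and renormalization studies include Refs. [5,6].

Recent rigorous work concerns $1/2<\sigma<1$. There, low-temperature order was proved by Franz [7] and independently by Okuyama and Ohzeki (see Ref. [7]). Franz, Parisi and Ricci-Tersenghi [8] proved replica symmetry breaking throughout that range. These results do not determine $\theta$. The best rigorous statement we know about the exponent is the bound $\theta\le\max(1-\sigma,0)$ of Read [9], which does not show that $\theta$ is negative for any $\sigma$.

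Here we prove the predicted formula for all $\sigma\ge1$, and we prove $\theta'=\theta$ for $1<\sigma<2$. Several tools have precedents:

- Log-concavity of the couplings given the spins, combined with the Brascamp–Lieb inequality, is used by Aronow and Lopatto [10] and in Refs. [7,8]. Ref. [7] credits a related concavity theorem to Pei.
- Three-replica counts and configuration-dependent shifts of the couplings appear in Ref. [8].
- The cost of splicing two states is the "rung energy" of Newman and Stein [11] and Read [9]. Read proved its convergence for $\sigma>3/2$.

The new ingredients are a sharp recursion for the bond susceptibility, a splicing estimate valid for every $\sigma>1$, and a multiscale construction of walls of zero energy.

Sections II and III define the model and state the theorem. Section IV gives the lower bounds, and Sec. V estimates the cost of cutting an excitation. Domain walls and droplets are treated in Secs. VI and VII, and Sec. VIII concludes.

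## II. Model

We place $L$ Ising spins on a ring, with
$$\mathcal H=-\sum_{i<j}J_{ij}S_iS_j .$$
A *link* joins neighboring sites. A *bond* $e$ is identified with the shorter arc between its endpoints, and $|e|$ is its number of links. For even $L$, an antipodal coupling is split into two independent halves, one on each arc.

The $J_e$ are independent centered Gaussians. Their variances are rotation invariant and satisfy
$$c|e|^{-2\sigma}\le v_e\le C|e|^{-2\sigma}.$$
This includes the model of Ref. [4]. Constants $c,C>0$ do not depend on $L$, which is taken large. We write $\varepsilon_n=n^{1-\sigma}$.

Antiperiodic (AP) boundary conditions reverse every bond through a chosen link. To treat them together with periodic (P) conditions, put a free variable $\tau_x=\pm1$ on each link and define
$$\tau_e=\prod_{x\in e}\tau_x,\qquad \mathcal E(\tau)=\sum_eJ_e\tau_e,\qquad F=\max_\tau\mathcal E(\tau).$$
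Then $-\mathcal E$ is the P energy when $\prod_x\tau_x=1$, and the AP energy otherwise.

An excitation reverses $\tau$ on a set $W$ of links. Let $\partial W$ be the set of bonds containing an odd number of links of $W$. For a vector $u$ indexed by bonds, and a set of bonds $H$, write
$$u(W)=\sum_{e\in\partial W}u_e,\qquad u_H(W)=\sum_{e\in H\cap\partial W}u_e .$$
On the unrolled ring, let $f_W=\pm1$ be a function of the sites that changes sign exactly across $W$. We call $W$ *odd* if $|W|$ is odd.

Unless stated otherwise, we replace $J_e$ by $J_e\tau^*_e$, where $\tau^*$ is the almost surely unique maximizer of $\mathcal E$. By gauge symmetry the new couplings are independent of $\tau^*$. Their law $\mathbb P$ is the Gaussian law conditioned on the convex cone
$$\mathcal K=\{J:\ J(W)\ge0\text{ for all }W\}.$$
The excitation $W$ has energy $2J(W)$. Set
$$\chi_e=\mathbb EJ_e/v_e,\qquad (u,J)=\sum_eu_eJ_e/v_e,\qquad \|u\|^2=(u,u).$$
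We use three standard facts.

**(A) Concentration.** Restricting a Gaussian measure to a convex set does not increase the variance of a linear function [12]. Applying this to exponential tilts as well gives
$$\operatorname{Var}(u,J)\le\|u\|^2,\qquad \mathbb P\big(|(u,J)-\mathbb E(u,J)|>t\|u\|\big)\le2e^{-t^2/2}.$$

**(B) Shifts.** If all $u_e\ge0$ and $\Omega\subset\mathcal K$, then $\Omega+u\subset\mathcal K$ and
$$\mathbb P(\Omega+u)=\mathbb E\big[1_\Omega\,e^{-(u,J)-\|u\|^2/2}\big].\tag{1}$$
Taking $\Omega=\mathcal K$ and using Jensen's inequality,
$$\mathbb P\big(J(W)<u(W)\text{ for some }W\big)\le\sum_eu_e\chi_e+\tfrac12\|u\|^2.\tag{2}$$

**(C) Log-concavity.** Let $\kappa$ be the minimum of $J(W)$ over a fixed family of nonempty sets. By Prékopa's theorem [13], $\mathbb P(\kappa\ge t)$ is log-concave in $t$. Hence $-t^{-1}\log\mathbb P(\kappa\ge t)$ is nondecreasing.

## III. Observables

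The defect energy is
$$\Delta E=\mathbb E|\delta E|,\qquad |\delta E|=|E_{\rm AP}-E_{\rm P}|=2\min_{W\text{ odd}}J(W).$$
For droplets, consider the periodic configurations whose spin overlap with the periodic ground state satisfies $|q|\le1/2$. Let $\Delta E'$ be the disorder average of their least excitation energy. The exponents $\theta$ and $\theta'$ are the limits of $\log\Delta E/\log L$ and $\log\Delta E'/\log L$.

**Theorem.**

1. *For $1<\sigma<2$, both $\Delta E$ and $\Delta E'$ lie between $cL^{1-\sigma}$ and $CL^{1-\sigma}$. Moreover, for all $t>0$,*
$$\mathbb P(|\delta E|\le tL^{1-\sigma})\le Ct,\qquad\mathbb P(|\delta E|\ge tL^{1-\sigma})\le e^{-ct}.$$
2. *For $\sigma\ge2$ and any $\eta>0$, $\;cL^{-1}\le\Delta E\le C_\eta L^{-1+\eta}$.*
3. *For $\sigma=1$ and any $\eta>0$, $\;c_\eta L^{-\eta}\le\Delta E\le C\sqrt{\log L}$.*

By (C), the upper bounds on $|\delta E|$ in parts 1 and 2 follow from lower bounds on the density of walls at zero energy:
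$$\rho=\lim_{t\downarrow0}\frac1t\,\mathbb P\Big(\min_{W\text{ odd}}J(W)<t\Big),\qquad \mathbb P(|\delta E|\ge2t)\le e^{-\rho t}.\tag{3}$$

## IV. Bond Susceptibility and Lower Bounds

Let $\chi^*(n)=\max_{|e|\le n}\chi_e$. A *rectangle* is a set of bonds consisting of all arcs that run, in a fixed direction, from one interval of sites to another disjoint interval. The next lemma uses only the lower bound on the variances, so it remains valid when some variances are increased.

**Lemma 1.**

*(a) $\chi_e\ge0$. If $\tau_e=\tau_{e_1}\cdots\tau_{e_p}$ identically, then $\chi_e\le\sum_i\chi_{e_i}$.*

*(b) If the two intervals of a rectangle $\mathcal R$ have at most $n$ sites each, the average $\bar\chi$ of $\chi_e$ over $\mathcal R$ satisfies*
$$\bar\chi\le4\chi^*(n)+\big(|\mathcal R|\min_{\mathcal R}v_e\big)^{-1/2}.$$

*(c) $\chi^*(n)\le Cn^{\sigma-1}$ for $\sigma>1$, and $\chi^*(n)\le C_\eta n^\eta$ for $\sigma=1$.*

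*Proof.* Work first with the original couplings and the Gibbs weights $e^{\beta\mathcal E}$. Superscripts label replicas. Gaussian integration by parts gives
$$\mathbb E\langle J_e\tau_e\rangle/v_e=2\beta\,\mathbb E\langle1\{\tau_e^1\ne\tau_e^2\}\rangle .$$
The left side tends to $\chi_e$ as $\beta\to\infty$, which proves (a).

For $e\ne f$, two integrations by parts produce the joint cumulant of $\tau_e$, $\tau_f$ and $\tau_e\tau_f$:
$$M_{ef}:=\frac{\mathbb E\langle J_eJ_f\tau_e\tau_f\rangle}{v_ev_f}=\beta^2\,\mathbb E\big[1-m_1^2-m_2^2-m_3^2+2m_1m_2m_3\big].$$
Here $m_1,m_2,m_3$ are the thermal means of these three variables. The bracket is the Gram determinant of $1,\tau_e,\tau_f$. By the Cauchy–Binet formula,
$$M_{ef}=\tfrac83\beta^2\,\mathbb E\big\langle1\{\text{the pairs }(\tau_e^a,\tau_f^a),\ a=1,2,3,\text{ are distinct}\}\big\rangle .$$
Accordingly we set $M_{ee}=0$.

Let $c_e\in\mathbb Z_2^2$ record whether replicas 2 and 3 differ from replica 1 on $\tau_e$. The last event is $\det(c_e,c_f)=1$ modulo 2. This determinant is bilinear and alternating, so
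$$M_{ef}\le M_{eg}+M_{eg'}\qquad\text{whenever }\tau_f=\tau_e\tau_g\tau_{g'}.$$

Now let $\beta\to\infty$, so that $M_{eg}=\mathbb E[J_eJ_g]/(v_ev_g)$ under $\mathbb P$. Since $\mathbb EJ_e^2=v_e$, fact (A) applied to $sJ_e/v_e+tJ_g/v_g$ gives $2stM_{eg}\le(s\chi_e+t\chi_g)^2$. Optimizing over $s,t>0$ yields $M_{eg}\le2\chi_e\chi_g$.

For $e,f\in\mathcal R$, let $g$ and $g'$ join their corresponding endpoints, omitting either if it is empty. Then $M_{ef}\le4\chi_e\chi^*(n)$. Therefore
$$\bar\chi^2\le\mathbb E\Big(\frac1{|\mathcal R|}\sum_{\mathcal R}\frac{J_e}{v_e}\Big)^2\le\frac1{|\mathcal R|\min v_e}+4\bar\chi\,\chi^*(n),$$
which proves (b).

For (c), take $n=\lfloor N/k\rfloor\ge1$. If $2n<|e|\le N$, use the rectangle between the first $n$ and the last $n$ sites of $e$. Shorter bonds are covered by (a). This gives
$$\chi^*(N)\le6\chi^*(\lfloor N/k\rfloor)+CkN^{\sigma-1}.$$
Choose $k$ with $k^{\sigma-1}>12$, or $k^\eta>12$ when $\sigma=1$. Iterate, starting from $\chi_e\le v_e^{-1/2}$. ∎

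**Lower bounds.** Take three equally spaced intervals of $\lfloor L/10\rfloor$ sites, and choose one site in each. The three bonds joining these sites cover the ring once. If $W$ is odd, at least one of them lies in $\partial W$. Averaging over the choices gives $|\partial W|\ge cL^2$. An even $W$ with $|q|\le1/2$ also has $|\partial W|\ge cL^2$.

Apply (2) with $u_e=t/L^2$ on all bonds:
$$\mathbb P\big(J(W)<ct\text{ for some such }W\big)\le Ct\chi^*(L/2)+Ct^2L^{2\sigma-2}.\tag{4}$$
This proves the lower bounds in parts 1 and 3 and the first probability estimate. For $\Delta E'$ we also use that $\tau^*$ is periodic with probability $1/2$, independently of the gauge-fixed couplings. Taking instead $u_e=t$ on the bonds of length one gives $\Delta E\ge c/L$.

Finally, $\delta E$ changes sign when all the original couplings through one link $x$ are reversed. The Gaussian Poincaré inequality in these couplings gives the known bound $\mathbb E\,\delta E^2\le4\sum_{e\ni x}v_e$. At $\sigma=1$ this is at most $C\log L$, which completes part 3. From now on $\sigma>1$.

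## V. Cutting an Excitation

Throughout, $n$ and $\ell$ denote powers of two not exceeding $L/8$. For a site $z$, let $I_\ell(z,W)$ be the sum of $J_e$ over bonds of length at most $\ell$ that pass through $z$ and have both endpoints of sign $-f_W(z)$.

Let $U$ be an arc with endpoints $z,z'$, such that $U$ and its complement each have at least $\ell$ links. Put $W_1=W\cap U$ and $W_2=W\setminus U$. Let $H$ be the set of bonds longer than $\ell$ that have $z$ or $z'$ in their interior. Then
$$\begin{aligned}J(W_1)+J(W_2)-J(W)&=2\sum_{e\in\partial W_1\cap\partial W_2}J_e\\&=2I_\ell(z,W)+2I_\ell(z',W)+J_H(W_1)+J_H(W_2)-J_H(W).\end{aligned}\tag{5}$$
If $|J_H(\cdot)|\le J(\cdot)/3+\alpha$ on all sets, it follows that
$$J(W_1)+J(W_2)\le2J(W)+3|I_\ell(z,W)|+3|I_\ell(z',W)|+5\alpha.\tag{6}$$

### A. Long bonds

**Lemma 2.** *Let $H$ be any set of bonds and $\lambda\ge2$. Let $\chi_e^\pm$ be the susceptibilities after the couplings in $H$ are multiplied by $1\pm\lambda$. With probability at least $1-6e^{-t^2/2}$, every $W$ satisfies*
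$$|J_H(W)|\le\frac{J(W)}\lambda+\sum_Hv_e(\chi_e+\lambda\chi_e^++\lambda\chi_e^-)+t\Big(\sum_Hv_e\Big)^{1/2}.$$

*Proof.* In the original couplings, let $\tau^\mu$ maximize $\mathcal E(\tau)+\mu\sum_HJ_e\tau_e$, and put $Z_\mu=\sum_HJ_e\tau_e^\mu$. Compare $\tau^\mu$ with the excitation $W$ of $\tau^0$, using $\mathcal E(\tau^\mu)\le F$. In gauge-fixed notation this gives
$$-\mu J_H(W)\le J(W)+\tfrac12\mu(Z_\mu-Z_0).$$
For $\mu=0,\pm\lambda$, the variable $Z_\mu$ has mean $(1+\mu)\sum_Hv_e\chi_e^\mu$, where $\chi^\mu_e$ refers to the modified model. By (A) for that model, its fluctuations are sub-Gaussian on the scale $(\sum_Hv_e)^{1/2}$. Use both signs of $\mu$. ∎

Lemma 1(c) applies to $\chi_e^\pm$, because $|1\pm\lambda|\ge1$.

### B. Short bonds

We need an elementary *coloring bound*. Color an interval of at least $s+1$ sites, and let $X$ count the pairs at distance at most $s$ with different colors. Then either $X\ge cs^2$, or all but $CX/s$ sites share one color.

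Indeed, the first case holds if some block of $s+1$ consecutive sites has no color filling more than $3/4$ of it. Otherwise, blocks that differ by one step have the same majority color. Each site of another color then lies in at least $3s/4$ of the counted pairs.

Fix exponents
$$\frac{\sigma-1}{\sigma}<\gamma<\gamma'<\min(1,\sigma-1).$$
Let $D_n(z,W)$ be the number of sites within distance $n$ of $z$ where $f_W\ne f_W(z)$. We say that $W$ is *$(\ell,y)$-clean at $z$* if
$$D_n(z,W)\le\delta_nn\quad\text{for all }n\le\ell,\qquad \delta_n=y^{-1}(n/\ell)^\gamma .$$

**Lemma 3.** *Fix $\lambda\ge1$ and let $y\ge y_0(\lambda)$. With probability at least $1-C_\lambda y^{-\sigma}$, every $W$ that is $(\ell,y)$-clean at $z$ satisfies*
$$|I_\ell(z,W)|\le J(W)/\lambda+\varepsilon_\ell .$$

*Proof.* Let $I^{(n)}$ be the contribution of the bonds with $n/2<|e|\le n$. We first prove a statement for one scale. If $\lambda\delta^\sigma$ is sufficiently small, there is a random variable $\Xi\ge0$ such that
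$$|I^{(n)}(W)|\le J(W)/\lambda+\Xi\quad\text{whenever }D_n(z,W)\le\delta n,\qquad \mathbb E\,\Xi\le C\lambda\varepsilon_n\delta^\sigma.\tag{7}$$
We may assume $s=\lfloor\delta n\rfloor\ge1$, since otherwise $I^{(n)}=0$.

Use the original couplings. Consider all pairs $(\tau,\tau')$ whose difference $W$ obeys $D_n(z,W)\le\delta n$. Put $\psi_e=\tau_e$ on the bonds contributing to $I^{(n)}(W)$, and $\psi_e=0$ elsewhere. For $\mu=\pm2\lambda$, maximize over these pairs the quantity
$$\sum_eJ_ex_e,\qquad x_e=2\tau_e+\tau'_e+\mu\psi_e .$$
Mark the maximizer with hats, and let $\hat I=\sum_eJ_e\hat\psi_e$. Comparison with the pair $(\tau^*,\tau^*)$ gives
$$0\le3F-2\mathcal E(\hat\tau)-\mathcal E(\hat\tau')\le\mu\hat I.\tag{8}$$
Comparison with $\tau^*$ and its excitation $W$ gives $\mu I^{(n)}(W)\le2J(W)+\mu\hat I$. We can therefore take $\Xi$ to be the sum of $|\hat I|$ over the two signs of $\mu$. It remains to bound $\mathbb E|\hat I|$, which equals $|\mathbb E\hat I|$ by (8).

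Let $\mathcal F$ be the set of bonds of length at most $s$ inside $[z-n,z+n]$. On these bonds $\psi=0$. For two allowed pairs, write $\Delta$ for the difference between their values. We claim that
$$\#\{e:\Delta\psi_e\ne0\}\le CX,\qquad X=\#\{f\in\mathcal F:\Delta x_f\ne0\}.\tag{9}$$

To prove this, color each site $i$ by the element of $\{\pm1\}^2$ by which the two pairs differ on the arc from $z$ to $i$. Because $2\tau_f+\tau_f'$ determines both signs, $X$ is the count in the coloring bound.

If $X\ge cs^2$, the claim holds because each pair has at most $(\delta n)^2$ nonzero $\psi_e$. Otherwise, all but $CX/s$ sites have a common color. Some site of that color has the sign of $z$ in both difference sets, so the color is $(1,1)$ or $(-1,-1)$. Thus $\psi_e$ is unchanged when both endpoints have that color. A bond with $\Delta\psi_e\ne0$ has one of the $CX/s$ exceptional endpoints, and there are at most $2\delta n$ choices for its other endpoint. This proves (9).

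Give the allowed pairs Gibbs weights $\exp(\beta\sum_eJ_ex_e)$. Integration by parts, with $\Delta$ taken between two replicas, gives
$$\mathbb E\Big\langle\sum_eJ_e\psi_e\Big\rangle=\frac\beta2\sum_ev_e\,\mathbb E\langle\Delta x_e\,\Delta\psi_e\rangle,\qquad \mathbb E\Big\langle\sum_{\mathcal F}\frac{J_fx_f}{v_f}\Big\rangle=\frac\beta2\sum_{\mathcal F}\mathbb E\langle(\Delta x_f)^2\rangle .$$
Using (9) and letting $\beta\to\infty$,
$$\mathbb E|\hat I|\le C\lambda n^{-2\sigma}\,\mathbb E\sum_{\mathcal F}J_f\hat x_f/v_f.\tag{10}$$

Let $\omega_f=s^{-2\sigma}/v_f\le C$. Let $\tilde F$ and $\tilde\tau$ be the maximum and maximizer of $\mathcal E$ after each $J_f$ in $\mathcal F$ is multiplied by $1+\omega_f$. For every $\tau$,
$$\sum_{\mathcal F}\omega_fJ_f\tau_f\le(\tilde F-F)+(F-\mathcal E(\tau)).$$
Also $\tilde F-F\le\sum_{\mathcal F}\omega_fJ_f\tilde\tau_f$, and by Lemma 1(c) this sum has mean at most $Cns^{-\sigma}$. Apply these bounds to $\hat\tau$ and $\hat\tau'$, and use (8). Then (10) becomes
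$$\mathbb E|\hat I|\le C\lambda\varepsilon_n\delta^\sigma+C\lambda^2\delta^{2\sigma}\,\mathbb E|\hat I| .$$
Absorbing the last term proves (7).

Now set $\nu=(\gamma\sigma-\sigma+1)/2>0$. Apply (7) at each scale, with $\delta=\delta_n$ and with $\lambda$ replaced by $C\lambda(\ell/n)^\nu$. For $C$ large the reciprocals of these numbers sum to at most $1/\lambda$. The sum of the error terms has mean at most
$$C\lambda\varepsilon_\ell\,y^{-\sigma}\sum_{n\le\ell}(n/\ell)^\nu\le C'\lambda\varepsilon_\ell\, y^{-\sigma}.$$
Markov's inequality completes the proof. ∎

### C. Excitations where walls are expensive

For an arc $U$, let $\kappa(U)$ be the minimum of $J(W)$ over odd $W\subset U$. Let $p_e(a)$ be the probability that $e\in\partial W$ for some $W$ with $J(W)\le a$.

**Lemma 4.** *Let $|e|\le L/16$.*

*(a) For $y\ge10$, with probability at least $1-Cya/\varepsilon_\ell$, every $W$ with $J(W)\le a$ is $(\ell,y)$-clean at a given site $z$.*

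*(b) $p_e(a)\le Ca|e|^{\sigma-1}$.*

*(c) For each $p>0$ there is $M$ with the following property. If $e\subset U$ and $\mathbb P(\kappa(U)\ge Ma)\ge1/2$, then $p_e(a)\le p$.*

*Proof.* (a) For each $n\le\ell$, put weight $a/(\delta_nn^2)$ on every bond inside $[z-n,z+n]$, and let $u$ be the sum of these vectors. Since $\gamma<\sigma-1$, both $\sum u_e\chi_e$ and $\|u\|$ are at most $Cya/\varepsilon_\ell$.

Outside the event in (2), $J(W)\le a$ implies $D_n(2n+1-D_n)\le\delta_nn^2$. So one of the two signs occupies at most $\delta_nn$ sites of the window. Induction over $n=1,2,4,\dots$ shows that this is not the sign of $z$.

(b) Take the smallest $\ell\ge|e|$ and $y=10$. If $W$ is clean at both endpoints of $e$, their overlapping windows force them to have the same sign.

(c) Fix a large $M_1$. Let $\ell$ be the largest power of two with $\varepsilon_\ell\ge M_1a$, or $\ell=1$ if there is none. If $|e|<\ell$, part (b) gives $p_e(a)\le C/M_1$.

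Otherwise, cut at the endpoints of $e$. Use part (a) and Lemma 3 with $y=\sqrt{M_1}$; neither is needed if $\ell=1$, since $I_1=0$. Use Lemma 2 with $\lambda=3$ and $t=M_1$. By (6), except with probability $C/\sqrt{M_1}$, every $W$ with $J(W)\le a$ satisfies $J(W\cap e)\le CM_1^2a$.

If $e\in\partial W$, then $W\cap e$ is an odd subset of $U$. Fact (C) now gives
$$p_e(a)\le C/\sqrt{M_1}+CM_1^2/M .$$
Choose $M_1$ and then $M$ large. ∎

## VI. Domain-Wall Energies at Zero Temperature

We start at the last length scale where cheap walls are common, and tune one such wall to zero energy. It could bind to a second wall on the way, making the resulting excitation even. We prevent this by strengthening bonds at larger distances. Because walls are expensive at those distances, strengthening is rarely needed and costs little probability.

### A. Scales

Choose a power of two $b\ge2^{4\sigma+4}$, and set
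$$B=2^\sigma b^{\sigma-1},\qquad\lambda_d=200B(2B)^d,\qquad N_k=\frac{b^kL}{2b+1}\quad(k\le0).$$
We will choose a small constant $c_0$, then a large integer $j_*$, and finally a large constant $K$. In Secs. VI A–C, constants $c,C$ without subscripts do not depend on $j_*$ or $K$.

Call $k$ *active* if arcs $U$ of $\lfloor bN_k\rfloor$ links satisfy
$$\mathbb P\big(\kappa(U)\le K\varepsilon_{N_k}\big)\ge1/2 .$$
A single link has $\mathbb EJ(\{x\})=\sum_{e\ni x}v_e\chi_e\le C$. Hence the scale with $1\le N_k<b$ is active when $K$ is large. Let $k_0$ be the largest active index not exceeding $-2$, and put
$$m=-k_0,\qquad t_0=K\varepsilon_{N_{k_0}} .$$

Fix an origin, and define the intervals $R_k^\pm=\pm[N_k,(b+1)N_k]$. For a *level* $j\ge j_*$, let $\ell$ be the largest power of two not exceeding $\max(1,2^{-j}N_k)$. Define
$$a_{k,j}=j\varepsilon_\ell,\qquad Q_{k,j}(W)=\sum_{n\le\ell}\Big(\frac n\ell\Big)^{1-\gamma'}\frac{\#\{e\in\partial W:\ |e|\le n,\ e\subset R_k^+\text{ or }e\subset R_k^-\}}{n^2}.$$
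For $c_0$ small, $Q_{k,j}(W)\le c_0$ has two consequences.

**(P1)** On each of $R_k^\pm$, the function $f_W$ has a *majority sign*. The number of exceptions is at most $C\ell\,Q_{k,j}(W)\le N_k/(100b)$. This is the coloring bound with $s=\ell$.

**(P2)** For at least $3/4$ of the sites $z\in[2N_k,3N_k]$, the set $W$ is $(\ell,2^j)$-clean at both $z$ and $-z$, and these two sites have the majority signs.

To check (P2), sum $D_n(\pm z,W)$ over $z$. At most $Cc_02^j\ell(n/\ell)^{\gamma'-\gamma}$ sites fail at scale $n$. If $\ell>1$, then $2^j\ell\le N_k$, so the total is at most $Cc_0N_k$. If $\ell=1$, no link of $W$ lies in $R_k^\pm$. Finally, a clean site shares its sign with more than $\ell$ sites, so by (P1) it has the majority sign.

For $j>j_*$, let $u_{k,j}$ be the nonnegative vector that puts the weights in $Q_{k,j}$ on the bonds, multiplied by $Ba_{k,j}/c_0$. Thus
$$u_{k,j}(W)=\frac{Ba_{k,j}}{c_0}\,Q_{k,j}(W).$$
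Set $g(j)=j^22^j$ for $j>j_*$. At the lowest level set $u_{k,j_*}=0$ and $g(j_*)=0$. Since $N_k\le2^{j+1}\ell$ and $\gamma'<\sigma-1$, Lemma 1(c) gives
$$\mathbb E(u_{k,j},J)\le Cj2^j,\qquad\|u_{k,j}\|^2\le Cg(j).\tag{11}$$

### B. Choice of levels

Fix $k>k_0$, a level $j$, and a site $z\in[2N_k,3N_k]$. Write $a=a_{k,j}$. Divide the bonds longer than $\ell$ that have $z$ or $-z$ in their interior into classes:

- Class $k$ consists of those with no endpoint in $(-N_k,N_k)$. Split it into two *pieces*, according to whether the arc contains the origin.
- For $k_0<h<k$, class $h$ consists of those with an endpoint $i$ satisfying $N_h\le|i|<N_{h+1}$. Split it into four pieces, according to the sign of $i$ and to which of $\pm z$ is crossed.
- Class $k_0$ consists of those with an endpoint satisfying $|i|<N_{k_0+1}$. Split it into two pieces, according to which of $\pm z$ is crossed.

Call $z$ *usable* if two conditions hold. First, the conclusion of Lemma 3 holds at $\pm z$, with $\lambda=200B$ and $y=2^j$. Second, every piece $\mathcal P$ of every class $h$ satisfies
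$$|J_{\mathcal P}(W)|\le\frac{J(W)}{\lambda_d}+\frac{2^{-d}a}{200}\quad\text{for all }W,\qquad d=k-h.\tag{12}$$

We claim that $z$ is unusable with probability at most $C2^{-\sigma j}$. By Lemma 3, only (12) needs attention.

Suppose $d\ge1$. Put $r=b^{-d}$ and $n'=\lceil r^{1-1/(2\sigma)}N_k\rceil$. The near endpoints of $\mathcal P$ form an interval of size comparable to $N_h\le n'$. Each $e\in\mathcal P$ is within distance $Cn'$, at both ends, of a rectangle in $\mathcal P$ formed from this interval and an interval of $n'$ sites. For the couplings multiplied by $1\pm\lambda_d$ on $\mathcal P$, Lemma 1 therefore gives
$$\chi_e^\pm\le C(n')^{\sigma-1}+\frac{C|e|^\sigma}{\lambda_d\sqrt{N_hn'}} .$$
Our choice of $b$ ensures $\lambda_d\le Cr^{3/4-\sigma}$. Summing over the piece,
$$\sum_{\mathcal P}v_e(\chi_e+\lambda_d\chi_e^++\lambda_d\chi_e^-)\le C\big(r+r^{1/4}+r^{1/(4\sigma)}\big)\varepsilon_{N_k}\le C2^{-d}\varepsilon_\ell,$$
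$$\Big(\sum_{\mathcal P}v_e\Big)^{1/2}\le Cr^{1/2}\varepsilon_{N_k}\le C4^{-d}\varepsilon_\ell .$$
For $d=0$, the final bounds in both lines follow directly from Lemma 1(c) and the decay of $v_e$. Apply Lemma 2 with $t=cj2^d$ and $c$ small. For $j_*$ large, (12) then holds for all pieces except with probability $Ce^{-c'j^2}$. This proves the claim.

Call the level $j$ *good at $k$* if the following conditions hold.

**(G1)** At least half of the sites in $[2N_k,3N_k]$ are usable.

**(G2)** If $j>j_*$, then $(u_{k,j},J)\le g(j)$. If $j=j_*$, then $J(W)\le Ba_{k,j}$ implies $Q_{k,j}(W)\le c_0$ for every $W$.

By Markov's inequality, (A) and (11), a level $j>j_*$ is bad with probability at most $C2^{-\sigma j}$.

For $j=j_*$ and $k_0<k\le-2$, the scale $k$ is inactive. Lemma 4(b,c) bounds the mean of the largest $Q_{k,j}(W)$ among sets with $J(W)\le Ba_{k,j}$ by
$$C2^j\sum_{n\le\ell}(\ell/n)^{\gamma'}\min\{Cj(n/\ell)^{\sigma-1},\,p\}.$$
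Here $p\to0$ as $K\to\infty$, uniformly in $k$ and $L$. The sum tends to zero as well, since $\gamma'<\sigma-1$. For $K$ large, level $j_*$ is therefore also bad with probability at most $C2^{-\sigma j_*}$ on these scales.

Set $j_{k_0}=j_*+\lceil K\rceil+2$. For $k_0<k\le0$, let $j_k$ be the smallest good level that is at least $\max(j_*,j_{k-1}-1)$. Such a level exists almost surely. Writing $a_k=a_{k,j_k}$, we have
$$t_0\le a_{k_0},\qquad a_{k-1}\le Ba_k.\tag{13}$$

Define the total shift and its cost by
$$u=\sum_{k>k_0}u_{k,j_k},\qquad G=\sum_{k>k_0}g(j_k).$$
Along a run of levels decreasing by one, $g$ at least halves at each step. Any other level $j_k>j_*$ is chosen only if $j_k-1$ is bad. Hence
$$G\le g(j_{k_0})+2\sum_{k>k_0}\sum_{j\ge j_*}g(j+1)\,1\{j\text{ is bad at }k\}.$$
The series $\sum_jj^22^{j-\sigma j}$ converges because $\sigma>1$. Given $\eta_1>0$, we can thus choose $j_*$ and then $K$ so that
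$$\mathbb EG\le C_K+\eta_1m,\qquad\sum_{j>j_*}e^{-g(j)}\le\eta_1.\tag{14}$$
The constant $C_K$ includes the two scales $k=-1,0$, which may be active.

### C. The first excitation is odd

Write $N=N_{k_0+1}$. Let $w$ be the uniform vector of total weight one on the bonds running through the origin from $[-2N,-N]$ to $[N,2N]$.

**Lemma 5.** *Suppose that some odd $W_0$ inside $(-N,N)$ has $J(W_0)\le t_0$. Then the ray $J+u-tw$ leaves $\mathcal K$ at a time $t_*\le t_0$, through the constraint of an odd set $W$. Up to an overall sign, $f_W$ equals $+1$ on every $R_k^+$ and $-1$ on every $R_k^-$ with $k>k_0$, apart from at most $N_k/(100b)$ exceptions in each interval.*

*Proof.* We have $u(W_0)=0$ and $w(W_0)=1$, so $t_*\le t_0$. Let $W$ satisfy $w(W)>0$ and $(J+u)(W)=t_*w(W)$. Set $S_h=W$ for $h\le k_0$. We shall choose sites $z_k\in[2N_k,3N_k]$ such that
$$S_k=W\setminus[-z_k,z_k]\quad\text{satisfies}\quad(J+u)(S_k)\le a_k.\tag{15}$$
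By (13), the energy bound holds for $S_{k_0}$. Assume it up to $k-1$, and write $a=a_k$, $j=j_k$ and $Q=Q_{k,j}$.

*Majority signs.* We have $(J+u)(S_{k-1})\le Ba$. The definition of $u$, or (G2) if $j=j_*$, gives $Q(S_{k-1})\le c_0$. Since $S_{k-1}$ and $W$ agree on $R_k^\pm$, properties (P1) and (P2) apply to $W$.

For $k=k_0+1$ we have $j>j_*$. If the two majority signs were equal, (P1) would give $w(W)\le CQ(W)$. For $c_0$ small this would imply
$$t_*w(W)\ge u(W)\ge(Ba/c_0)\,Q(W)>t_0w(W),$$
which is impossible. So the signs are opposite. For later $k$, the overlap of $R_k^\pm$ with $R_{k-1}^\pm$ shows that the majority signs are inherited.

By (P2) and (G1), we can choose a usable $z_k$ such that $W$ is clean at $\pm z_k$. The inner part $V=W\setminus S_k$ is then odd.

*Energy of the outer part.* The vector $J''=J+u-t_*w$ satisfies $J''(W)=0$ and $J''(V)\ge0$. Also, $w$ vanishes on $\partial S_k$. The first equality in (5), applied to $J''$, gives
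$$(J+u)(S_k)\le2\sum_{e\in\partial V\cap\partial S_k}(J_e+u_e).\tag{16}$$

Only $u_{k,j}$ has weight on bonds through $\pm z_k$. By cleanliness, its contribution to the sum is at most $Ca\sum_n\delta_n^2\le a/100$ for $j_*$ large.

Lemma 3, applied to $S_{k-1}$, gives
$$|I_\ell(\pm z_k,W)|\le a/200+a/j\le a/100 .$$

It remains to treat the long bonds. Consider a piece $\mathcal P$ of class $h$, and let $d=k-h$ and $V_h=S_{h-1}\setminus S_k$. By (13) and the induction hypothesis, $J(S_{h-1})\le B^{d+1}a$. Summing (12) over all pieces shows that (6) applies with $\alpha=a/25$. Applied to $S_{h-1}$, it gives
$$J(V_h)+J(S_k)\le3B^{d+1}a .$$

The set $V\setminus V_h$ is either empty or the odd set $W\cap[-z_{h-1},z_{h-1}]$. In the second case, either every bond of $\mathcal P$ contains that whole arc or every bond avoids it. Thus, within $\mathcal P$, the set $\partial V$ equals $\partial V_h$ or its complement. In both cases the contribution of $\mathcal P$ to the sum in (16) is, in absolute value, at most
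$$\tfrac12\big(|J_{\mathcal P}(V_h)|+|J_{\mathcal P}(S_k)|+|J_{\mathcal P}(S_{h-1})|\big)\le2^{-d}a/50,$$
where we used (12). There are at most four pieces per class. Hence the right side of (16) is at most $2(0.01+0.02+0.16)a\le a$. This proves (15).

*Closing the ring.* On the unrolled ring, $R_0^+$ and $R_0^-+L$ overlap in $[bN_0,(b+1)N_0]$. Their majority signs must agree there. Since the majority signs on $R_0^+$ and $R_0^-$ are opposite, and $f_W(i+L)=(-1)^{|W|}f_W(i)$, the set $W$ is odd. ∎

### D. Density at zero energy

Let $\Omega$ be the event that the hypothesis of Lemma 5 holds, that $G\le8\,\mathbb EG$, and that $(w,J)\ge-3\|w\|$. Since $k_0$ is active, the Markov and Chebyshev inequalities give $\mathbb P(\Omega)\ge1/4$.

By (14), the sum of $e^{-G}$ over all level sequences is at most $e^{\eta_1m}$. Some single sequence therefore occurs on an event $\Omega'\subset\Omega$ of probability at least $c_Ke^{-9\eta_1m}$.

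On $\Omega'$ the shift $u$ is deterministic, and $(u,J)\le G$. Each bond carries at most two of the shifts, so $\|u\|^2\le CG$. Equation (1) yields
$$\mathbb P(\Omega'+u)\ge c_Ke^{-C\eta_1m},\tag{17}$$
with $C$ independent of $\eta_1$.

Consider a line parallel to $w$ that meets $\Omega'+u$. Parametrize it as $J''+sw$, where $J''$ is its exit point from $\mathcal K$. Its points in $\Omega'+u$ have $0\le s\le t_0$. The density along the line is proportional to
$$\exp\big[-s(w,J'')-s^2\|w\|^2/2\big].$$
Since $\|w\|\le C_K/t_0$, the definition of $\Omega$ gives $(w,J'')\ge-C_K/t_0$. The density therefore increases by at most a constant factor as $s$ increases within $[0,t_0]$. For $t\le t_0$, the segment $[0,t]$ carries at least $c_Kt/t_0$ times the mass of $[0,t_0]$. On that segment the exit set $W$ has energy parameter $(J''+sw)(W)\le t$.

Integrating over lines, with probability at least
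$$c_K\,(t/t_0)\,e^{-C\eta_1m}\tag{18}$$
there is an odd $W$ of the form described in Lemma 5 with $J(W)\le t$.

Repeat this construction at $cb^m$ origins, spaced at least $20N$ apart within an arc of length $L/4$. No set $W$ has the required form for two origins $x<x'$. To see this, let $D=x'-x$ and consider $[x-D,x'+D]$. There $f_W$ would agree with step functions centered at $x$ and at $x'$, apart from fewer than $D/2$ exceptions in total. But those step functions, whatever their signs, differ on at least $D-1$ sites.

At fixed $L$, two different sets both satisfy $J(W)\le t$ with probability $O(t^2)$. The contributions (18) therefore add as $t\downarrow0$. Recall that $t_0$ is a constant times $(Lb^{-m})^{1-\sigma}$. For every $\eta>0$, taking $\eta_1$ small gives
$$\rho\ge c_\eta\,L^{\sigma-1}\,b^{(2-\sigma-\eta)m}.\tag{19}$$

For $\sigma<2$, choose $\eta<2-\sigma$ to obtain $\rho\ge cL^{\sigma-1}$. For $\sigma\ge2$, use $b^m\le L$ to obtain $\rho\ge c_\eta L^{1-\eta}$. By (3), this proves the upper bounds on $\Delta E$ and the exponential tail.

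## VII. Droplet Energies

Let $1<\sigma<2$. Equation (4) gives $\rho\le CL^{\sigma-1}$. Comparison with (19) shows that $m$ is bounded, so $t_0\le CL^{1-\sigma}$.

The arcs at the active scale $k_0$ have fewer than $L/1000$ links. By (C), each contains an odd set of mean energy at most $CL^{1-\sigma}$. Place four such arcs at equal spacing, and call their minimizers $W_1,\dots,W_4$.

If $\tau^*$ is periodic, the excitation $W_1\cup W_3$ reverses about half of the spins, so $|q|\le1/2$. Only bonds longer than $L/3$ belong to $\partial W_1\cap\partial W_3$. Lemma 2 for the set of bonds longer than $L/3$, with $\lambda=3$, gives
$$J(W_1\cup W_3)\le2J(W_1)+2J(W_3)+5\alpha,$$
where the random error satisfies $\mathbb E\alpha\le CL^{1-\sigma}$.

If $\tau^*$ is antiperiodic, each $W_p$ produces a periodic state of energy at most $E_{\rm P}+2J(W_p)$. Moving the wall from one arc to the next changes the overlap with the periodic ground state by less than $1$. A full turn reverses the sign of that overlap. One of the four states therefore has $|q|\le1/2$.

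Combining the two cases gives $\Delta E'\le CL^{1-\sigma}$. The theorem is proved.

## VIII. Conclusions

The stiffness exponent of the power-law chain is $\theta=\max(1-\sigma,-1)$ for every $\sigma\ge1$. The change from long-range to short-range behavior occurs exactly at $\sigma=2$, so the rounding near that point in the data of Ref. [4] is a finite-size effect.

For $1<\sigma<2$, domain walls and system-size droplets have energies of the same order, with no logarithmic correction. The droplet theory's identification $\theta'=\theta$ thus holds at zero temperature in a frustrated model with a continuously varying exponent. This contrasts with the range $1/2<\sigma<1$, where replica symmetry is broken at low temperature [8].

Two questions remain open. For $\sigma=1$ and $\sigma\ge2$ our bounds fix the exponent but leave room for subpolynomial factors. For $1/2<\sigma<1$, including the value $3/4$ simulated in Ref. [4], the total variance of the bonds across a cut diverges as a power of $L$. The cutting estimates then fail, and we do not determine $\theta$.
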